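\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tc}{\widetilde{c}}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\title[Koornwinder polynomials without duality]
{Norms of non-symmetric Koornwinder polynomials without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D52, 33D80}
\keywords{Non-symmetric Koornwinder polynomial, bi-orthogonality,
quadratic norm, residue, alcove, evaluation formula}

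\begin{document}

\begin{abstract}
We give a short proof of Stokman's theorem which inverts the
non-symmetric Koornwinder transform and expresses the norms of the
non-symmetric Koornwinder polynomials through residues of the dual
weight function. No braid relations, no structure theory of (double)
affine Hecke algebras and no duality are used. Their place is taken by
a convexity argument for Euclidean balls centred on the walls of an
alcove. The existence of the polynomials, their bi-orthogonality and
their evaluation formula are proved as well.
\end{abstract}

\maketitle

\section{Introduction}

Noumi \cite{N} and Sahi \cite{Sa}, \cite{Sa2} brought Koornwinder's
\cite{Ko} six parameter family of orthogonal polynomials within the
reach of Cherednik's \cite{C1} Hecke algebra methods. The basic objects
in their approach are the non-symmetric Koornwinder polynomials, which
are the joint eigenfunctions of $n$ difference-reflection operators
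$Y_1,\ldots,Y_n$. Stokman \cite[thm.~8.10]{St} determined the diagonal
terms in the bi-orthogonality relations of these polynomials. He showed
that they are inversely proportional to multiple residues of the weight
function with dual parameters, and thereby inverted the non-symmetric
Koornwinder transform.

The proof in \cite{St} has several algebraic layers. The braid relations
give a representation of the affine Hecke algebra, whose
Bernstein--Lusztig presentation controls the $Y_j$. The double affine
Hecke algebra is described by generators and relations, and Sahi's
\cite{Sa} duality anti-isomorphism is checked on this presentation. It
yields the duality of the polynomials, and duality in turn yields
two-term recurrences in the degree. Macdonald \cite[ch.~5]{M} also
obtains the norms from duality. A second route, due to Cherednik
\cite{C2} for reduced root systems and presented in general in
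\cite[sect.~4]{St2}, combines the intertwiners of the double affine Hecke
algebra with the evaluation formula. This algebra is still the main tool
in the recent accounts of Colmenarejo \& Ram \cite{CR} and Colmenarejo,
Gagnon \& Ram \cite{CGR}. The methods of van Diejen \cite{vD} and Rains
\cite{Ra} avoid Hecke algebras, but they concern the symmetric
polynomials.

In this paper we prove Stokman's theorem (theorem \ref{main} below)
directly from the formulas which define the operators, under explicit
generic conditions on the six parameters. None of the layers above is
needed. The only algebraic input is a pair of rank one identities (lemma
\ref{rankone}), and we do not even assume that the $Y_j$ commute. No
result on Koornwinder polynomials or Hecke algebras is used without
proof. The last section, which is not needed for the main theorem,
derives the evaluation formula \cite[thm.~9.3]{St} from the same
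recurrence.

The method is to measure a monomial $x^\lambda$ by the distance from
$\lambda$ to a variable point of an alcove. For interior points this
makes the $Y_j$ triangular. If the point is moved to the $i$th wall, then
the $i$th generator and its adjoint both preserve the balls around it.
By bi-orthogonality, this generator can only connect two degrees which
are equally far from every point of the wall. Such degrees are equal, or
are mirror images of each other. This gives the two-term recurrences,
and with them the ratio of two neighbouring norms. The residues have the
reciprocal ratio because, up to a constant, they are the values of the
weight function with its vanishing factors deleted.

Several ingredients are borrowed. The operator identities of section 3
are due to Noumi \cite{N} and Sahi \cite{Sa}. The contour shift in lemma
\ref{adjoint} and the factorization of $Y_j$ in lemma \ref{triangular}
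follow \cite{St} and \cite{N}. Combining triangularity with adjointness
is Macdonald's \cite{M0} way of proving orthogonality, and specializing
a recurrence at a distinguished point is a device of Sahi \cite{Sa0} and
Cherednik \cite{C2}. The step which we have not seen elsewhere is the
wall argument of lemma \ref{wall}. Its one variable prototype is the
$2\times2$ block structure of Cantero, Moral \& Vel\'azquez \cite{CMV}
for orthogonal Laurent polynomials on the circle, which Tsujimoto, Vinet
\& Zhedanov \cite{TVZ} related to the rank one double affine Hecke
algebra.


\section{The affine root system and the spectrum}

In this section we fix the root data and the parameters, with the
conventions of \cite{St}. Let $n\geq2$, let $V=\mathbb{R}^n$ with scalar
product $(\cdot,\cdot)$ and standard basis $\{\epsilon_j\}$, and put
$\Lambda=\mathbb{Z}^n$. Let $\Sigma=\Sigma^+\cup\Sigma^-$ be the root
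system of type $C_n$, with positive roots $\epsilon_j\pm\epsilon_k$
($j<k$, short) and $2\epsilon_j$ (long), and with Weyl group $W$. We
write $\alpha^\vee=2\alpha/(\alpha,\alpha)$.

The affine roots $\beta=\alpha+m\delta\in R=\Sigma+\mathbb{Z}\delta$ are
the functions $u\mapsto(\alpha,u)+m$ on $V$. The set
$R^+=\Sigma^+\cup(\Sigma+\mathbb{Z}_{>0}\delta)$ consists of the roots
which are positive on the alcove
\[
D=\{u\in V\mid \tfrac12>u_1>\cdots>u_n>0\}.
\]
Note that $0<(\alpha,u)<1$ for $\alpha\in\Sigma^+$ and $u\in D$. The
simple roots are
\[
a_0=\delta-2\epsilon_1,\qquad a_i=\epsilon_i-\epsilon_{i+1}\quad(0<i<n),
\qquad a_n=2\epsilon_n.
\]
The wall $D_i$ is the set where $a_i=0$ and $a_j>0$ for $j\neq i$. The
only roots vanishing at a point of $D_i$ are $\pm a_i$. The reflection in
$\beta=\alpha+m\delta$ acts on affine functions by
$s_\beta(\lambda+r\delta)=\lambda+r\delta-(\lambda,\alpha^\vee)\beta$,
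and $s_i=s_{a_i}$ permutes $R^+\setminus\{a_i\}$.

The dot-action on $\Lambda$ is given by $s_i.\lambda=s_i\lambda$ for
$i\geq1$ and
\[
s_0.\lambda=(-1-\lambda_1,\lambda_2,\ldots,\lambda_n).
\]
It is transitive. For every $i$, the point $s_i.\lambda$ is the mirror
image of $\lambda$ in the affine hyperplane spanned by $-D_i$.

Fix $0<q<1$. Let $\cA=\mathbb{C}[x_1^{\pm1},\ldots,x_n^{\pm1}]$ and put
$x^{\lambda+r\delta}=q^rx^\lambda$. Reflections act on $\cA$ by
$s_\beta x^\lambda=x^{s_\beta\lambda}$, and correspondingly on points
$x\in(\mathbb{C}^*)^n$. Thus $W$ permutes and inverts coordinates, and
$s_0x=(qx_1^{-1},x_2,\ldots,x_n)$.

The other parameters are $0<t<1$ and
$t_0,t_0^\vee,t_n,t_n^\vee\in\mathbb{C}^*$, subject to
\begin{equation}\label{domain}
|q^{1/2}t_0(t_0^\vee)^{\pm1}|<1,\qquad |t_n(t_n^\vee)^{\pm1}|<1.
\end{equation}
For $\beta=\alpha+m\delta$ let $(t_\beta,t_{\beta/2})$ be $(t,1)$ if
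$\alpha$ is short, $(t_n,t_n^\vee)$ if $\alpha$ is long and $m$ is even,
and $(t_0,t_0^\vee)$ if $\alpha$ is long and $m$ is odd. Write
$t_i=t_{a_i}$ and $[a]=a-a^{-1}$, and define
\begin{equation}\label{vbc}
\begin{gathered}
v_\beta=\frac{(1-t_\beta t_{\beta/2}x^{\beta/2})
(1+t_\beta t_{\beta/2}^{-1}x^{\beta/2})}{1-x^\beta},\\
c_\beta=t_\beta^{-1}v_\beta,\qquad
b_\beta=t_\beta-c_\beta
=\frac{[t_\beta]+[t_{\beta/2}]x^{\beta/2}}{1-x^\beta}.
\end{gathered}
\end{equation}
For short $\alpha$ these functions involve only $x^\beta$. We have
$s_iv_\beta=v_{s_i\beta}$. A tilde indicates the dual parameters, in
which $t_0$ and $t_n^\vee$ are interchanged. A prime indicates that
$q^{1/2},t,t_0,t_0^\vee,t_n,t_n^\vee$ are all inverted.

For $\lambda\in\Lambda$ the set $\lambda+D$ lies in an open Weyl chamber.
Let $w_\lambda\in W$ map the dominant chamber to this chamber. Then
$\lambda^+=w_\lambda^{-1}\lambda$ is dominant, and $w_\lambda$ is the
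shortest element taking $\lambda^+$ to $\lambda$. With coordinatewise
products and inverses, put
\[
\gamma_0=\bigl(t_0t_nt^{2(n-j)}\bigr)_{j=1}^n,\qquad
\gamma_\lambda=q^\lambda\,w_\lambda\gamma_0,\qquad
z_\lambda=\gamma_\lambda^{-1},\qquad x_0=\widetilde{\gamma}_0 .
\]
Thus $z_\lambda=w_\lambda z_{\lambda^+}$, and for any
$\ell\in\lambda+D$,
\begin{equation}\label{gamma}
\gamma_{\lambda,j}=q^{\lambda_j}(t_0t_n)^{\sgn\ell_j}
\prod_{k\neq j}t^{\sgn(\ell_j-\ell_k)+\sgn(\ell_j+\ell_k)}.
\end{equation}
We denote the value of $x^\beta$ at $z_\lambda$ by $z_\lambda^\beta$.
Throughout, the parameters are generic in the sense that
$(t_nt_n^\vee)^2\neq1$, $t_0^2\neq-1$, and for all $\beta\in R$,
\begin{equation}\label{generic}
z_0^\beta\neq1,\qquad\quad
\tv_\beta(z_0)=0\iff\beta\in\{a_1,\ldots,a_n\}.
\end{equation}
By \eqref{vbc}, this holds for instance when the six parameters are
multiplicatively independent.

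\begin{lem}\label{spectrum}
Let $\lambda\in\Lambda$ and $\beta=\alpha+m\delta\in R$.

{\bf (i)} We have $z_\lambda^\beta\neq1$, and $z_\lambda\neq z_\mu$ for
$\mu\neq\lambda$.

{\bf (ii)} We have $\tv_\beta(z_\lambda)=0$ if and only if
$\beta(-\lambda)=0$ and $w_\lambda^{-1}\alpha\in\{a_1,\ldots,a_n\}$. In
that case $\beta\in R^+$.

{\bf (iii)} If $\mu=s_i.\lambda\neq\lambda$, then
$\tv_{a_i}(z_\lambda)\neq0$ and $z_\mu=s_iz_\lambda$.
\end{lem}

\begin{proof}
Put $\beta_0=w_\lambda^{-1}\alpha+\beta(-\lambda)\delta$. Then
$z_\lambda^\beta=z_0^{\beta_0}$ and
$\tv_\beta(z_\lambda)=\tv_{\beta_0}(z_0)$, since $(\alpha,\lambda)$ is
even for long $\alpha$. So the first claims of (i) and (ii) restate
\eqref{generic}. If $\tv_\beta(z_\lambda)=0$, then
$\beta(u)=(\alpha,\lambda+u)>0$ on $D$, by the definition of $w_\lambda$.
If $z_\lambda=z_\mu$, then $z_0^{\nu}=q^{\lambda_j-\mu_j}$ for
$\nu=w_\lambda^{-1}\epsilon_j-w_\mu^{-1}\epsilon_j\in\Sigma\cup\{0\}$.
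Hence $\nu=0$ and $\lambda_j=\mu_j$.

In (iii) we have $a_i(-\lambda)\neq0$, so $\tv_{a_i}(z_\lambda)\neq0$.
Take $u\in D_i$. No affine root vanishes at both $u$ and $-\lambda$, so
$(\alpha,\lambda+u)\neq0$ for all $\alpha\in\Sigma$. Hence $\lambda+u$
lies in the open chamber containing $\lambda+D$, and likewise for $\mu$.
Now $\mu+u=\bar s_i(\lambda+u)$, where $\bar s_i\in W$ is the linear part
of the dot-reflection. Therefore $w_\mu=\bar s_iw_\lambda$, which gives
$z_\mu=s_iz_\lambda$.
\end{proof}


\section{The difference-reflection operators}

In this section we collect the operator identities which we need.
Noumi's operators on $\cA$ are
\[
T_i=t_i+c_{a_i}(s_i-1)=b_{a_i}+c_{a_i}s_i\qquad(0\leq i\leq n).
\]
Laurent polynomials act on $\cA$ by multiplication.

\begin{lem}\label{rankone}
{\bf (i)} $T_i$ is invertible and $T_i-T_i^{-1}=[t_i]$.

{\bf (ii)} For $0<i<n$ we have $T_i^{-1}x_{i+1}=x_iT_i$. For $i=0,n$ and
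$y=x^{a_i/2}$ we have $T_i^{-1}y^{-1}-yT_i=[t_i^\vee]$.
\end{lem}

\begin{proof}
Write $b=b_{a_i}$ and $c=c_{a_i}$. By \eqref{vbc},
$c+s_ic=t_i+t_i^{-1}$. So $(T_i+t_i^{-1})f=(s_ic)f+c\,(s_if)$ is
$s_i$-invariant, and is killed by $T_i-t_i$. This proves (i). In (ii),
substitute $T_i^{-1}=b-[t_i]+cs_i$. The terms with $s_i$ cancel. What
remains is $(b-[t])x_{i+1}=bx_i$, respectively
$(b-[t_i])y^{-1}-by=[t_i^\vee]$, and this is \eqref{vbc}.
\end{proof}

For $1\leq j\leq n$ we put
\begin{gather*}
Y_j=T_j\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{j-1}^{-1},\\
U_j=T_j,\qquad
U_0=x_1^{-1}T_0Y_1^{-1}=x_1^{-1}T_1^{-1}\cdots T_n^{-1}\cdots T_1^{-1}.
\end{gather*}
(Our $U_0$ is called $U_n$ in \cite{Sa} and \cite{St}.) Let
$\Ev(f)=f(x_0^{-1})$ for $f\in\cA$.

\begin{lem}\label{U}
For $0\leq i\leq n$ we have $U_i-U_i^{-1}=[\tilde t_i]$ and
$\Ev\circ\,U_i=\tilde t_i\Ev$. Moreover,
\begin{equation}\label{UY}
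\begin{gathered}
U_i^{-1}Y_i-Y_{i+1}U_i=0\quad(0<i<n),\qquad
U_n^{-1}Y_n-Y_n^{-1}U_n=[t_0],\\
q^{-1/2}U_0^{-1}Y_1^{-1}-q^{1/2}Y_1U_0=[t_0^\vee].
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
The definition of the $Y_j$ shows that $Y_i=T_iY_{i+1}T_i$, that
$U_n^{-1}Y_n$ is conjugate to $T_0$, and that $q^{1/2}Y_1U_0$ is
conjugate to $x^{a_0/2}T_0$. Repeated use of
$x_i^{-1}T_i^{-1}=T_ix_{i+1}^{-1}$ shows that $U_0$ is the conjugate of
$T_n^{-1}x_n^{-1}$ by $T_1\cdots T_n$. So all the operator identities
follow from lemma \ref{rankone}.

For $i\geq1$ we have $c_{a_i}(x_0^{-1})=0$, whence
$\Ev\circ\,T_i=t_i\Ev$. Since $\Ev(x_1^{-1})=t_n^\vee t_nt^{2(n-1)}$, it
follows that $\Ev\circ\,U_0=t_n^\vee\Ev=\tilde t_0\Ev$.
\end{proof}

Let $dx$ be the normalized Haar measure on the unit torus
$\mathbb{T}^n$, and define
\[
\langle f,g\rangle=\int_{\mathbb{T}^n}f(x)g(x^{-1})\Delta(x)\,dx,\qquad
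\Delta=\prod_{\beta\in R^+}v_\beta^{-1}.
\]
By \eqref{domain}, $\Delta$ is continuous on $\mathbb{T}^n$. It is
non-zero almost everywhere, and a continuous function is determined by
its Fourier coefficients. So this bilinear form on $\cA$ is
non-degenerate.

\begin{lem}\label{adjoint}
If $X$ is one of the operators $T_i$, $Y_j$, $U_i$, then
$\langle Xf,g\rangle=\langle f,(X')^{-1}g\rangle$ for all $f,g\in\cA$.
\end{lem}

\begin{proof}
The property is clear for $X=x_1$ and passes to products and inverses, so
let $X=T_i$. Put $\bar g(x)=g(x^{-1})$. Since
$(T_i')^{-1}=t_i+c_{a_i}'(s_i'-1)$ and $c_{a_i}'(x^{-1})=c_{a_i}(x)$, we
have $\overline{(T_i')^{-1}g}=T_i\bar g$. The difference of the two sides
is therefore the integral of
\[
t_i^{-1}\bigl((s_if)\,\bar g-f\,(s_i\bar g)\bigr)
\prod_{\beta\in R^+\setminus\{a_i\}}v_\beta^{-1}.
\]
This function changes sign under $s_i$. For $i\geq1$ the torus and its
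measure are $s_i$-invariant, so the integral is zero. For $i=0$ the same
argument applies once the $x_1$-contour has been moved to
$|x_1|=q^{1/2}$. No pole is crossed. Indeed, during this move
$|x^\beta|\leq1$ for all $\beta=\alpha+m\delta\in R^+\setminus\{a_0\}$,
and $|x^\beta|\leq q$ if in addition $\alpha$ is long and $m$ is odd. So
the numerator of $v_\beta$ does not vanish, by \eqref{domain} and $t<1$.
\end{proof}


\section{Triangularity and bi-orthogonality}

In this section we construct the non-symmetric Koornwinder polynomials,
using the following partial order on $\Lambda$.

\begin{Def}
We write $\mu\prec\lambda$ if $|\mu+u|<|\lambda+u|$ for all $u\in D$. An
operator $X$ on $\cA$ is triangular, with diagonal entries $d_\lambda$,
if $Xx^\lambda-d_\lambda x^\lambda\in
\operatorname{span}\{x^\mu\mid\mu\prec\lambda\}$ for all $\lambda$.
\end{Def}

Each $\lambda$ has finitely many predecessors, and $0$ has none. In
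particular, a triangular operator with non-zero diagonal entries has a
triangular inverse.

For $\beta=\alpha+m\delta\in R$ put
$\cR_\beta=t_\beta+b_\beta(s_\beta-1)$, so that $T_i=\cR_{a_i}s_i$ and
$s_i\cR_\beta s_i=\cR_{s_i\beta}$. With $p=(\lambda,\alpha^\vee)$, summing
a geometric series gives
\begin{equation}\label{string}
\cR_\beta x^\lambda=t_\beta x^\lambda+
\bigl([t_\beta]+[t_{\beta/2}]x^{\beta/2}\bigr)\cdot
\begin{cases}
\sum_{k=1}^{p}x^{\lambda-k\beta}&\text{if }p\geq0,\\[2pt]
-\sum_{k=0}^{-p-1}x^{\lambda+k\beta}&\text{if }p<0.
\end{cases}
\end{equation}

\begin{lem}\label{triangular}
The operators $Y_j$ and $(Y_j')^{-1}$ are triangular, both with diagonal
entries $\gamma_{\lambda,j}$.
\end{lem}

\begin{proof}
Let $\alpha\in\Sigma^+$ and $u\in D$. The exponents other than $\lambda$
in \eqref{string} are of the form $\lambda-r\alpha^\vee$, where $r$ is an
integer with $0<r\leq(\alpha,\lambda)$ or $(\alpha,\lambda)<r<0$. As
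$0<(\alpha,u)<1$, such an $r$ lies strictly between $0$ and
$(\alpha,\lambda+u)$. Thus
\[
|\lambda-r\alpha^\vee+u|^2-|\lambda+u|^2
=|\alpha^\vee|^2\,r\bigl(r-(\alpha,\lambda+u)\bigr)<0.
\]
So $\cR_\beta$ is triangular for $\beta\in\alpha+\mathbb{Z}\delta$, and by
\eqref{string} its diagonal entries are
$t_\beta^{\sgn(\alpha,\lambda+u)}$.

Now insert $T_i=\cR_{a_i}s_i$ in $Y_j$ and collect the reflections. Their
product $s_j\cdots s_n\cdots s_1s_0s_1\cdots s_{j-1}$ is the shift
$\tau_j\colon x^\lambda\mapsto q^{\lambda_j}x^\lambda$, and we get
\[
Y_j=\Bigl(\prod_{k>j}\cR_{\epsilon_j-\epsilon_k}\Bigr)\cR_{2\epsilon_j}
\Bigl(\prod_{k\neq j}\cR_{\epsilon_j+\epsilon_k}\Bigr)
\cR_{2\epsilon_j+\delta}\,\tau_j\prod_{k<j}\cR_{\epsilon_k-\epsilon_j}^{-1},
\]
with $k$ decreasing in the middle product and increasing in the other
two. Every factor is triangular, and the diagonal entries multiply to
\eqref{gamma}. The same computation applies to $Y_j'$, and
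$\gamma_\lambda'=\gamma_\lambda^{-1}$.
\end{proof}

\begin{thm}\label{bior}
There are unique $P_\lambda,P_\lambda'\in x^\lambda+
\operatorname{span}\{x^\mu\mid\mu\prec\lambda\}$ such that
\[
Y_jP_\lambda=\gamma_{\lambda,j}P_\lambda,\qquad
Y_j'P_\lambda'=\gamma_{\lambda,j}^{-1}P_\lambda'\qquad(1\leq j\leq n).
\]
Moreover, $\langle P_\lambda,P_\mu'\rangle\neq0$ if and only if
$\lambda=\mu$.
\end{thm}

\begin{proof}
By lemma \ref{spectrum}(i) we can choose $\theta\in\mathbb{C}^n$, outside
countably many hyperplanes, so that the numbers
$\sum_j\theta_j\gamma_{\lambda,j}$ are distinct. They are the diagonal
entries of the triangular operators $\sum_j\theta_jY_j$ and
$\sum_j\theta_j(Y_j')^{-1}$. Hence these two operators have unique
eigenbases $\{P_\lambda\}$ and $\{P_\lambda'\}$ of the required shape.
They are adjoint to each other, so $\langle P_\lambda,P_\mu'\rangle=0$
for $\lambda\neq\mu$. Non-degeneracy then forces
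$\langle P_\lambda,P_\lambda'\rangle\neq0$.

Consider $\langle Y_jP_\lambda,P_\mu'\rangle=
\langle P_\lambda,(Y_j')^{-1}P_\mu'\rangle$. By triangularity, the left
side vanishes unless $\mu\preceq\lambda$ and the right side vanishes
unless $\lambda\preceq\mu$. So $Y_j$ and $Y_j'$ are diagonal in the
respective bases, with the eigenvalues given by lemma \ref{triangular}.
\end{proof}

Thus $P_\lambda$ is the only joint eigenfunction of the $Y_j$ with
eigenvalue $\gamma_\lambda$ in which $x^\lambda$ has coefficient one.
This description does not mention the order, so $P_\lambda$ is the monic
non-symmetric Koornwinder polynomial of \cite{Sa} and \cite{St}. Since
$P_0=P_0'=1$, we also see that $\langle1,1\rangle\neq0$.


\section{The two-term recurrence}

In this section we move the point $u$ from the alcove to one of its
walls, and determine the action of the $U_i$ on the polynomials.

\begin{lem}\label{wall}
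For $0\leq i\leq n$ and $\lambda\in\Lambda$ we have
\[
U_iP_\lambda\in\operatorname{span}\{P_\lambda,P_{s_i.\lambda}\},\qquad
(U_i')^{-1}P_\lambda'\in\operatorname{span}\{P_\lambda',P_{s_i.\lambda}'\}.
\]
\end{lem}

\begin{proof}
Fix $u\in D_i$, and let $\cA_r$ be the span of the monomials $x^\nu$ with
$\nu$ in the ball $|\nu+u|\leq r$. Since $u$ lies in the closure of $D$,
this ball contains all predecessors of its lattice points. So $\cA_r$ is
stable under $Y_1^{-1}$, and it is spanned by the $P_\nu$, and also by
the $P_\nu'$, with $|\nu+u|\leq r$.

We claim that $U_i$ preserves $\cA_r$. The centre $-u$ lies on the mirror
of the dot-reflection $s_i$, so with $\nu$ the ball contains the whole
segment from $\nu$ to $s_i.\nu$. For $i\geq1$ the exponents of $T_ix^\nu$
lie on this segment by \eqref{string}. For $i=0$ it suffices to check the
same for the operator
\[
x_1^{-1}T_0=q^{-1}T_0^{-1}x_1-q^{-1/2}[t_0^\vee],
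\]
where the equality is lemma \ref{rankone}(ii). By \eqref{string} and
lemma \ref{rankone}(i), $T_0^{\pm1}$ changes only the exponent of $x_1$,
and does not increase its absolute value. The left side now settles the
case $\nu_1\geq0$, and the right side the case $\nu_1<0$. This proves the
claim. In the same way $U_i'$ preserves $\cA_r$, and hence so does
$(U_i')^{-1}=U_i'+[\tilde t_i]$.

Suppose that $\langle U_iP_\lambda,P_\mu'\rangle=
\langle P_\lambda,(U_i')^{-1}P_\mu'\rangle$ is non-zero. By
bi-orthogonality, the left side gives $|\mu+u|\leq|\lambda+u|$ and the
right side gives $|\lambda+u|\leq|\mu+u|$. So every point of $-D_i$ is
equidistant from $\lambda$ and $\mu$. If $\mu\neq\lambda$, then the
hyperplane spanned by $-D_i$ is their perpendicular bisector, that is,
$\mu=s_i.\lambda$. Both assertions now follow from theorem \ref{bior}.
\end{proof}

\begin{prop}\label{recurrence}
The numbers $P_\lambda(x_0^{-1})$ and $P_\lambda'(x_0)$ are non-zero. Put
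$E_\lambda=P_\lambda/P_\lambda(x_0^{-1})$ and
$E_\lambda'=P_\lambda'/P_\lambda'(x_0)$. If $\mu=s_i.\lambda\neq\lambda$,
then
\begin{align*}
U_iE_\lambda&=\tb_{a_i}(z_\lambda)E_\lambda+\tc_{a_i}(z_\lambda)E_\mu,\\
(U_i')^{-1}E_\lambda'&=\tb_{a_i}(z_\lambda)E_\lambda'
+\tc_{a_i}(z_\lambda)E_\mu'.
\end{align*}
\end{prop}

\begin{proof}
By lemma \ref{wall} we can write $U_iP_\lambda=\xi P_\lambda+\eta P_\mu$.
Apply \eqref{UY} to $P_\lambda$, use $U_i^{-1}=U_i-[\tilde t_i]$, and take
the coefficient of $P_\lambda$. In each of the three cases the result is
\[
(1-z_\lambda^{a_i})\,\xi=[\tilde t_i]+[\tilde t_{a_i/2}]z_\lambda^{a_i/2},
\]
the last term being absent for $0<i<n$. So $\xi=\tb_{a_i}(z_\lambda)$.
Since $\Ev\circ\,U_i=\tilde t_i\Ev$ and
$\tilde t_i-\tb_{a_i}=\tc_{a_i}$, evaluation at $x_0^{-1}$ gives
\begin{equation}\label{evstep}
\tc_{a_i}(z_\lambda)\Ev(P_\lambda)=\eta\Ev(P_\mu).
\end{equation}
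Here $\tc_{a_i}(z_\lambda)\neq0$ by lemma \ref{spectrum}(iii). Hence
$\Ev(P_\lambda)\neq0$ implies $\Ev(P_\mu)\neq0$. As $P_0=1$ and the
dot-action is transitive, no $\Ev(P_\lambda)$ vanishes. Now
\eqref{evstep} yields the first formula.

By lemma \ref{adjoint}, the coefficient of $P_\lambda'$ in
$(U_i')^{-1}P_\lambda'$ is the same number $\xi$. Lemma \ref{U} with
inverted parameters gives $\Ev'\circ\,(U_i')^{-1}=\tilde t_i\Ev'$, where
$\Ev'(f)=f(x_0)$. So the same argument proves the primed statements.
\end{proof}

\begin{rem}
The first formula is contained in \cite[prop.~7.8]{St}, where it is
deduced from duality. In the notation of that paper,
$E_\lambda=E(\gamma_\lambda;\cdot)$ and
$E_\lambda'=E'(\gamma_\lambda^{-1};\cdot)$.
\end{rem}


\section{Residues and diagonal terms}

In this section we compare the diagonal terms with the discrete weights
of \cite{St}. Put $R_{\geq0}=R^+\cup\Sigma^-$, which is a $W$-stable set,
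and $\widetilde\Delta_+=\prod_{\beta\in R_{\geq0}}\tv_\beta^{-1}$. For
dominant $\nu\in\Lambda$ and arbitrary $\lambda\in\Lambda$ the weights are
\begin{gather*}
\tw_+(z_\nu)=\Res_{x_1=z_{\nu,1}}\Bigl(\cdots\Res_{x_n=z_{\nu,n}}
\Bigl(\frac{\widetilde\Delta_+(x)}{x_1\cdots x_n}\Bigr)\cdots\Bigr),\\
\tw(z_\lambda)=\tw_+(z_{\lambda^+})\prod_{\alpha\in\Sigma^-}
\tv_\alpha(z_\lambda).
\end{gather*}

\begin{lem}\label{residue}
The weights $\tw(z_\lambda)$ are non-zero. If
$\mu=s_i.\lambda\neq\lambda$, then
\[
\tc_{a_i}(z_\lambda)\,\tw(z_\lambda)=\tc_{a_i}(z_\mu)\,\tw(z_\mu).
\]
\end{lem}

\begin{proof}
For $B\subseteq R_{\geq0}$ let $\Pi_\lambda(B)$ be the product of
$\tv_\beta(z_\lambda)^{-1}$ over those $\beta\in B$ for which
$\tv_\beta(z_\lambda)\neq0$. It converges absolutely to a non-zero
number, by lemma \ref{spectrum}(i) and the locally uniform estimate
$\tv_{\alpha+m\delta}=1+O(q^{m/2})$.

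Let $\nu$ be dominant. By lemma \ref{spectrum}(ii), exactly $n$ of the
$\tv_\beta$ vanish at $z_\nu$, namely those with
$\beta=a_j+(\nu,a_j)\delta$ and $1\leq j\leq n$. In the variables
$y=q^\nu x$ we therefore have
\[
\widetilde\Delta_+(x)=h(x)\,
\frac{1-y_n^2}{(1-t_nt_0y_n)(1+t_nt_0^{-1}y_n)}
\prod_{j<n}\frac{1-y_j/y_{j+1}}{1-t^2y_j/y_{j+1}},
\]
where $h$ is holomorphic near $z_\nu$ and $h(z_\nu)=\Pi_\nu(R_{\geq0})$.
The successive residues in $y_n,\ldots,y_1$ are taken at simple poles,
and give
\[
\tw_+(z_\nu)=\kappa\,\Pi_\nu(R_{\geq0}),\qquad
\kappa=(t^{-2}-1)^{n-1}\,\frac{(t_0t_n)^{-2}-1}{1+t_0^{-2}}\neq0.
\]

For arbitrary $\lambda$ we have
$\Pi_{\lambda^+}(R_{\geq0})=\Pi_\lambda(R_{\geq0})$, because
$z_\lambda\in Wz_{\lambda^+}$. By lemma \ref{spectrum}(ii), no
$\tv_\alpha$ with $\alpha\in\Sigma^-$ vanishes at $z_\lambda$. Hence
\[
\tw(z_\lambda)=\kappa\,\Pi_\lambda(R^+)\neq0.
\]
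If $\mu=s_i.\lambda\neq\lambda$, then lemma \ref{spectrum}(iii) gives
$\tv_{a_i}(z_\lambda)\tw(z_\lambda)=
\kappa\,\Pi_\lambda(R^+\setminus\{a_i\})$, and likewise for $\mu$. The two
products agree, since $z_\mu=s_iz_\lambda$ and $s_i$ permutes
$R^+\setminus\{a_i\}$.
\end{proof}

Let $F$ be the space of finitely supported functions on
$\{z_\lambda\mid\lambda\in\Lambda\}$. The non-symmetric Koornwinder
transform $\mathcal{F}\colon\cA\to F$ and the map
$\mathcal{G}\colon F\to\cA$ are given by
\[
(\mathcal{F}f)(z_\lambda)=\langle f,E_\lambda'\rangle,\qquad
\mathcal{G}g=\sum_{\lambda\in\Lambda}g(z_\lambda)\,\tw(z_\lambda)\,E_\lambda.
\]
We can now prove Stokman's theorem \cite[thm.~8.10]{St}. Recall that
$z_\lambda=\gamma_\lambda^{-1}$.

\begin{thm}\label{main}
For all $\lambda,\mu\in\Lambda$,
\[
\frac{\langle E_\lambda,E_\mu'\rangle}{\langle1,1\rangle}
=\delta_{\lambda,\mu}\,\frac{\tw(\gamma_0^{-1})}{\tw(\gamma_\lambda^{-1})}.
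\]
With $C=\tw(\gamma_0^{-1})\langle1,1\rangle\neq0$, the transforms satisfy
$\mathcal{G}\circ\mathcal{F}=C\,\mathrm{Id}_{\cA}$ and
$\mathcal{F}\circ\mathcal{G}=C\,\mathrm{Id}_F$.
\end{thm}

\begin{proof}
The case $\lambda\neq\mu$ is part of theorem \ref{bior}. Put
$N_\lambda=\langle E_\lambda,E_\lambda'\rangle$, and let
$\mu=s_i.\lambda\neq\lambda$. By proposition \ref{recurrence} and lemma
\ref{adjoint},
\[
\tc_{a_i}(z_\lambda)N_\mu=\langle U_iE_\lambda,E_\mu'\rangle
=\langle E_\lambda,(U_i')^{-1}E_\mu'\rangle=\tc_{a_i}(z_\mu)N_\lambda.
\]
Together with lemma \ref{residue} this gives
$N_\mu\tw(z_\mu)=N_\lambda\tw(z_\lambda)$. The dot-action is transitive,
so $N_\lambda\tw(z_\lambda)=N_0\tw(z_0)=C$ for all $\lambda$.

Finally, let $e_\lambda\in F$ be the indicator function of $z_\lambda$.
Then $\mathcal{F}E_\lambda=N_\lambda e_\lambda$ and
$\mathcal{G}e_\lambda=\tw(z_\lambda)E_\lambda$. Since the $E_\lambda$ and
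the $e_\lambda$ are bases of $\cA$ and $F$, both compositions are
multiplication by $C$.
\end{proof}


\section{The evaluation formula}

The proof of theorem \ref{main} did not require the value of $\eta$ in
\eqref{evstep}. In this section we compute it, and so obtain
$P_\lambda(x_0^{-1})$. Put
\[
I(\lambda)=\{\beta\in R^+\mid\beta(-\lambda)<0\},\qquad
t_{w_\lambda}=\prod_{\alpha\in\Sigma^+,\ (\alpha,\lambda)<0}t_\alpha .
\]

\begin{thm}
For all $\lambda\in\Lambda$,
\[
P_\lambda(x_0^{-1})=\frac{\tw(z_\lambda)}{\tw(z_0)}\;t_{w_\lambda}
\prod_{\beta\in I(\lambda)}\tc_\beta(z_\lambda).
\]
\end{thm}

\begin{proof}
Both sides equal one in degree $0$. If $\mu\neq0$, then $-\mu$ is not in
the closure of $D$, so $a_i(-\mu)<0$ for some $i$. Put $\lambda=s_i.\mu$.
Then $\lambda\prec\mu$, and the finite set $I(\mu)$ is the disjoint union
of $\{a_i\}$ and $s_iI(\lambda)$. By \eqref{evstep} and lemma
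\ref{residue},
\[
\Ev(P_\mu)=\eta^{-1}\,\tc_{a_i}(z_\mu)\,
\frac{\tw(z_\mu)}{\tw(z_\lambda)}\,\Ev(P_\lambda).
\]
By induction on $\#I(\mu)$ it remains to show that
$\eta=t_{w_\lambda}/t_{w_\mu}$.

Choose $u\in D_i$ so that $\lambda$ and $\mu$ are the only lattice points
on the sphere $|\nu+u|=|\lambda+u|$. We compute modulo the monomials
strictly inside this sphere, whose span is one of the spaces $\cA_r$ of
lemma \ref{wall}. Then $P_\lambda\equiv x^\lambda$. So $\eta$ is the
coefficient of $x^\mu$ in $T_ix^\lambda$ if $i\geq1$, and in
$\gamma_{\lambda,1}^{-1}x_1^{-1}T_0x^\lambda$ if $i=0$. The case $p\geq0$
of \eqref{string} shows that $s_ix^\lambda$ has coefficient $t_i$ in
$T_ix^\lambda=\cR_{a_i}s_ix^\lambda$.

For $i\geq1$ this gives $\eta=t_i=t_{w_\lambda}/t_{w_\mu}$. For $i=0$,
take $\ell\in\lambda+D$, so that $\ell_1>0$, and let $d$ be the number of
indices $k$ with $|\ell_k|<\ell_1$. By \eqref{gamma},
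$\eta=t_0q^{\lambda_1}\gamma_{\lambda,1}^{-1}=t_n^{-1}t^{-2d}$. On the
other hand $w_\mu=\bar s_0w_\lambda$. The positive roots which change
sign when $\ell_1$ is replaced by $-\ell_1$ are $2\epsilon_1$ and the
$\epsilon_1\pm\epsilon_k$ with $|\ell_k|<\ell_1$, and all of them become
negative. Hence $t_{w_\mu}=t_nt^{2d}\,t_{w_\lambda}$.
\end{proof}

\begin{rem}
To recover the form of \cite[thm.~9.3]{St}, use
$z_\lambda=w_\lambda z_{\lambda^+}$ and
$w_\lambda^{-1}I(\lambda)=I(\lambda^+)\setminus
(\Sigma^+\cap w_\lambda^{-1}\Sigma^-)$. The set $I(\lambda^+)$ is written
there as $R^+\cap\tau(\lambda^+)R^-$.
\end{rem}


\begin{thebibliography}{99}

\bibitem{CMV} M.J. Cantero, L. Moral, L. Vel\'azquez,
{\it Five-diagonal matrices and zeros of orthogonal polynomials on the
unit circle}, Linear Algebra Appl. {\bf 362} (2003), 29--56.

\bibitem{C1} I. Cherednik, {\it Nonsymmetric Macdonald polynomials},
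Internat. Math. Res. Notices (1995), no.~10, 483--515.

\bibitem{C2} I. Cherednik, {\it Intertwining operators of double affine
Hecke algebras}, Selecta Math. (N.S.) {\bf 3} (1997), 459--495.

\bibitem{CGR} L. Colmenarejo, L. Gagnon, A. Ram,
{\it Formulas for Koornwinder polynomials}, arXiv:2608.02810.

\bibitem{CR} L. Colmenarejo, A. Ram,
{\it $c$-functions and Koornwinder polynomials}, arXiv:2410.19957.

\bibitem{vD} J.F. van Diejen, {\it Self-dual Koornwinder-Macdonald
polynomials}, Invent. Math. {\bf 126} (1996), 319--339.

\bibitem{Ko} T.H. Koornwinder, {\it Askey-Wilson polynomials for root
systems of type $BC$}, Contemp. Math. {\bf 138} (1992), 189--204.

\bibitem{M0} I.G. Macdonald, {\it Orthogonal polynomials associated with
root systems}, S\'em. Lothar. Combin. {\bf 45} (2000), Art. B45a.

\bibitem{M} I.G. Macdonald, {\it Affine Hecke algebras and orthogonal
polynomials}, Cambridge Tracts in Math. {\bf 157}, Cambridge Univ. Press,
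2003.

\bibitem{N} M. Noumi, {\it Macdonald-Koornwinder polynomials and affine
Hecke rings} (in Japanese), RIMS K\=oky\=uroku {\bf 919} (1995), 44--55.

\bibitem{Ra} E.M. Rains, {\it A difference-integral representation of
Koornwinder polynomials}, arXiv:math/0409437.

\bibitem{Sa0} S. Sahi, {\it A new scalar product for nonsymmetric Jack
polynomials}, Internat. Math. Res. Notices (1996), no.~20, 997--1004.

\bibitem{Sa} S. Sahi, {\it Nonsymmetric Koornwinder polynomials and
duality}, Ann. of Math. (2) {\bf 150} (1999), 267--282.

\bibitem{Sa2} S. Sahi, {\it Some properties of Koornwinder polynomials},
Contemp. Math. {\bf 254} (2000), 395--411.

\bibitem{St} J.V. Stokman, {\it Koornwinder polynomials and affine Hecke
algebras}, Internat. Math. Res. Notices (2000), no.~19, 1005--1042;
arXiv:math/0002090.

\bibitem{St2} J.V. Stokman, {\it Macdonald-Koornwinder polynomials},
arXiv:1111.6112.

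\bibitem{TVZ} S. Tsujimoto, L. Vinet, A. Zhedanov, {\it Double affine
Hecke algebra of rank 1 and orthogonal polynomials on the unit circle},
arXiv:1709.07226.

\end{thebibliography}

\end{document}
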